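\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{\bar{k}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sw}{sw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Witt invariants of finite reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

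\begin{document}

\begin{abstract}
Let $G$ be a finite group generated by pseudo-reflections over a field $k_0$ of characteristic not $2$; the characteristic may divide $|G|$. We prove that the Witt invariants of $G$ form a free $W(k_0)$-module of finite rank, with a basis that lifts a basis of the mod $2$ cohomological invariants. We then determine exactly when this module is spanned by trace forms, and exactly when it is spanned by orthogonal representations. Trace forms suffice for every Weyl group. On the other hand, $G(4,4,4)$, $G_{29}$ and infinitely many other reflection groups have Witt invariants that do not come from orthogonal representations.
\end{abstract}

\maketitle

\section{Introduction}

A Galois algebra with group $G$ gives rise to many quadratic forms: the trace forms of its subalgebras, their exterior powers, and the twists of the orthogonal representations of $G$. Witt invariants, introduced by Serre \cite[\S27]{GMS}, are the general form of such constructions. We determine their structure for every finite reflection group, and we decide when the constructions just listed account for all of them.

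Let $k_0$ be a field of characteristic not $2$. A \emph{Witt invariant} of a finite group $G$ attaches an element of $W(k)$ to each $G$-torsor over an extension $k$ of $k_0$, compatibly with extension of scalars. These invariants form a $W(k_0)$-algebra $\Inv_{k_0}(G,W)$. Using mod $2$ Galois cohomology in place of $W$ gives the algebra $\Inv_{k_0}(G,H)$ of cohomological invariants.

Our starting point is a paper of Blanks \cite{Bla}, which treats Weyl groups whose order is invertible in $k_0$. Its Theorem 4.2 states that $\Inv_{k_0}(G,W)$ is generated as a module by finitely many lifts of cohomological invariants. In types $B_n$, $D_n$ and $G_2$ it gives trace forms and their exterior powers as algebra generators, and its Remark 5.7 asks about the remaining exceptional types.

\medskip

By a \emph{reflection group over $k_0$} we mean a finite subgroup of $GL_n(k_0)$ generated by elements $s$ such that $s-1$ has rank one. This class contains the Weyl groups over every $k_0$, the real and complex reflection groups, and groups such as $GL_n(q)$, $GU_n(q)$ and $O^{\pm}_n(q)$ in their defining characteristic. Theorem \ref{thm:main} says that for every such group $\Inv_{k_0}(G,W)$ is \emph{free}, on a finite basis that lifts a basis of $\Inv_{k_0}(G,H)$ and remains a basis over every extension of $k_0$. Theorem \ref{thm:trace} lists the reflection groups whose invariants are not spanned by trace forms, and those whose invariants are not spanned by orthogonal representations. In characteristic zero the irreducible groups in the second list are $G_{29}$ and the $G(m,l,n)$ with $4\mid m$, $m/l$ odd and $n\ge4$ even. No Weyl group is on either list, so the answer to Blanks' question is yes, and exterior powers are not needed (Corollary \ref{cor:weyl}).

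Freeness was known for symmetric groups \cite[\S29]{GMS}, for $\Weyl(G_2)$ \cite{Bla} and for $\Weyl(E_6)$ \cite{BS}; see \cite{Se24} for alternating groups. The cohomological invariants of Weyl groups were computed by Hirsch \cite{Hir} and Serre \cite{Se18}. From \cite{Se18} we take the indexing of a basis by involutions, the use of top coefficients, and the passage to subgroups of odd index. Our detection arguments follow the residue method of Serre \cite{GMS} and Gille and Hirsch \cite{GH}. For related work on the stable cohomology of wreath products and of groups of Lie type, see \cite{BB,BPT}.

There are two main difficulties. Lifting a basis from cohomology is a process of successive approximation, and one must show that it stops; this is done in Propositions \ref{prop:lift} and \ref{prop:real}. Also, orthogonal representations do not provide enough lifts. The missing ones are constructed in Lemma \ref{lem:top} from Scharlau's norm principle. The proofs use the classification of irreducible reflection groups.

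\subsubsection*{Notation and conventions}
All fields have characteristic different from $2$. The letter $k$ denotes an extension of $k_0$, and $\kbar$ an algebraic closure of $k_0$. We write $H(k)=\bigoplus_d H^d(k,\ZZ/2)$, $I^d(k)$ for the powers of the fundamental ideal (with $I^d=W$ for $d\le0$), and $\pf{a_1,\dots,a_d}=\bigotimes\langle1,-a_i\rangle$. The identity counts as an involution. The \emph{mirror} of a reflection is its fixed hyperplane. For a monomial matrix $g$, let $\nu(g)$ be the product of its nonzero entries, so that $G(m,l,n)=\{g\in\mu_m\wr S_n:\nu(g)^{m/l}=1\}$. The groups $G_4,\dots,G_{37}$ are numbered as by Shephard and Todd.

\section{Background}\label{sec:background}

This section collects the results that we quote on invariants, on transfers, and on reflection groups.

\subsection{Invariants}
The Milnor conjectures \cite{Voe,OVV} give surjections $e_d:I^d(k)\to H^d(k)$ with kernel $I^{d+1}(k)$, and $\bigcap_d I^d(k)=0$ by \cite{AP}. An invariant $w\in\Inv_k(G,I^d)$ is a \emph{lift} of $e_d(w)$. We use the following facts.
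\begin{enumerate}[(B1)]
\item If $G$ acts faithfully on a $k$-vector space $V$, a Witt or cohomological invariant is determined by its \emph{generic value}, that is, its value on $k(V)/k(V)^G$ \cite[\S\S5, 12, 27]{GMS}.
\item On a torsor that extends over a discrete valuation ring containing $k$, the value of an invariant is unramified, and it specializes to the value on the special fibre \cite[\S\S11, 27]{GMS}.
\item The classes in $H(k(t_1,\dots,t_n))$ that are unramified at all prime divisors of $\Gm^r\times\Aff^{n-r}$ form a free $H(k)$-module on the products of distinct $(t_i)$, $i\le r$ \cite[\S\S9, 10]{GMS}. On a surface, the iterated residues of a class along the curves through a closed point add up to zero \cite[\S3]{Ros}.
\item (Totaro.) Let $G$ act freely on an open subset $U$ of a representation, with complement of codimension at least $2$. Every cohomology class that is unramified on $U/G$ is the generic value of an invariant \cite[Appendix C]{GMS}.
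\item If a finite family is a basis of $\Inv_k(G,H)$ for every $k$, then it is a basis of $\Inv_k(G\times C,H)$ over $\Inv_k(C,H)$ for every finite group $C$ \cite[Lemma 3.6]{Bla}.
\end{enumerate}

A quadratic character $\chi$ is a cohomological invariant of degree one, with lift $\pf\chi=1-\langle\chi\rangle$. If $A$ is a product of finite subgroups of $k_0^\times$, then (B1)--(B3) show that $\Inv_k(A,H)$ is free on the products of the quadratic characters of distinct factors of even order. For $P\cong(\ZZ/2)^d$ we define the \emph{top coefficient}
\[
\partial_P:\Inv_k(P\times C,H)\to\Inv_k(C,H)
\]
as the coefficient of the product of all $d$ characters. It does not depend on the basis of $P$. We apply $\partial_P$ to invariants of larger groups by first restricting them.

A family of subgroups \emph{detects} $G$ if, for every $k$, an element of $\Inv_k(G,H)$ that vanishes on all of them is zero. Products of detecting subgroups detect a product of groups, as one sees by fixing one torsor at a time.

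\subsection{Trace forms and transfers}
Twisting an orthogonal representation of $G$ by torsors gives a Witt invariant. For a permutation representation it is the \emph{trace form} of the associated \'etale algebra. The Stiefel--Whitney class $\sw_d$ of a representation lifts to an integral combination of its exterior powers \cite[Lemma 3.7]{Bla}. In dimension $d$ this lift is $\lambda_{-1}=\sum(-1)^i\lambda^i$, which sends $\langle a_1,\dots,a_d\rangle$ to $\pf{a_1,\dots,a_d}$.

For $N\subseteq G$ there is a transfer $\Tr_N^G$ from invariants of $N$ to invariants of $G$ \cite[\S14]{GMS}, \cite[\S1.6]{Se24}. Given a $G$-torsor $T$, one evaluates on the $N$-torsor $T\to T/N$ and applies corestriction, or the Scharlau transfer of the trace. Transfers satisfy the projection formula and the double coset formula, preserve $I^d$, and commute with $e_d$ \cite{EKM}. On orthogonal representations, transfer is induction.

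\begin{lemma}\label{lem:vanish}
Let $B'\subseteq B$, and suppose that some central involution $s$ of $B$ is not in $B'$. Then $\Tr_{B'}^B$ is zero on cohomological invariants.
\end{lemma}

\begin{proof}
The transfer factors through $\langle s\rangle\times B'$. Every invariant of $B'$ is a restriction from that group, and $\Tr\circ\Res=2=0$.
\end{proof}

\subsection{Reflection groups}
Let $G\subseteq GL(V)$ be a reflection group over $k_0$, and let $p\ge0$ be the characteristic. The \emph{factors} of $G$ are its images on the composition factors of $V$. A reflection acts nontrivially on at most one composition factor. Hence $G$ maps onto the direct product of its factors, with kernel a $p$-group (trivial if $p=0$). Each factor is an irreducible reflection group. It is absolutely irreducible, since its commutant preserves the line $\operatorname{im}(s-1)$ for each reflection $s$.

The following classification is due to Shephard and Todd, Dickson, Kantor, Wagner, and Zalesski\u\i{} and Sere\v zkin; see \cite{LT,KM,Wag,ZS}. For a quadratic space $V_0$ over $\FF_q$, let $O'(V_0)$ be the kernel of the spinor norm $\theta:O(V_0)\to\ZZ/2$. A reflection lies in $O'(V_0)$ exactly when its root has square norm.

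\begin{theorem}\label{thm:class}
Up to conjugacy over $\kbar$, an irreducible reflection group $G$ of dimension $n$ is one of the following, where $q$ is a power of $p$.
\begin{enumerate}[\upshape(a)]
\item A group $G(m,l,n)$ with $m$ invertible in $k_0$, or a symmetric group.
\item One of $G_4,\dots,G_{22}$, with $n=2$ and $|G|$ invertible in $k_0$.
\item A group with $n=2$ whose transvections generate $SL_2(q)$, or $SL_2(5)$ with $p=3$.
\item For $n\ge3$, a group between $SL_n(q)$ and $GL_n(q)$, a group between $SU_n(q)$ and $GU_n(q)$, or $Sp_n(q)$.
\item For $n\ge3$, a group $O(V_0)$ or $O'(V_0)$.
\item One of $G_{23},\dots,G_{37}$ or its reduction modulo $p$, with $p\ne3$ for $G_{25},G_{26},G_{32}$.
\item The group $3\cdot\mathrm{Alt}_7\times2$, with $(n,p)=(3,5)$, or $4\cdot L_3(4){:}2_2$, with $(n,p)=(4,3)$. The latter has projective image $P\Sigma L_3(4)$, and its reflections map to the conjugates of the field automorphism.
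\end{enumerate}
\end{theorem}

In (d) and (e) the traces of $G$ generate $\FF_q$, or $\FF_{q^2}$ in the unitary case, so $k_0$ contains this field.

\section{Computations for a general finite group}\label{sec:general}

We isolate a cohomological condition that implies freeness of the Witt invariants (Proposition \ref{prop:lift}) and show that it survives three operations on groups (Lemma \ref{lem:ops}). We then prove the residue lemmas used to verify it.

\subsection{From cohomological bases to Witt bases}

\begin{definition}
A \emph{lifted basis} for $G$ over $k_0$ is a finite family $w_i\in\Inv_{k_0}(G,I^{d_i})$ such that the $e_{d_i}(w_i)$ form an $H(k)$-basis of $\Inv_k(G,H)$ for every $k$.
\end{definition}

If a lifted basis exists, every homogeneous cohomological invariant has a lift of the form $\sum q_iw_i$. Let $q_i\in W(k)$ be not all zero, and let $N$ be the largest integer with $q_i\in I^{N-d_i}(k)$ for all $i$. Then $e_N(\sum q_iw_i)\neq0$. So the $w_i$ are linearly independent, and
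\begin{equation}\label{eq:fil}
\textstyle\sum q_iw_i\in\Inv_k(G,I^d)\iff q_i\in I^{d-d_i}(k)\text{ for all }i.
\end{equation}

To prove generation we use successive approximation, as in \cite[Proposition 3.4]{Bla}. That proposition assumes that normalized invariants vanish in large degree. This fails over $\mathbb R$ even for $G=\ZZ/2$, because of the invariants $(-1)^d\cdot\chi$. We therefore do not use it or \cite[Lemma 3.5]{Bla}, and make the process stop in another way.

\begin{proposition}\label{prop:lift}
A lifted basis is a $W(k)$-basis of $\Inv_k(G,W)$ if $k$ is algebraically closed. If $k_0$ is finitely generated and not formally real, this holds for every $k$.
\end{proposition}

\begin{proof}
Take $X=U/G$ as in (B4), defined over $k_0$. Let $q\in W(k(X))$ be the generic value of a Witt invariant; it is unramified on $X_k$. We first find a field $k'$ between $k_0$ and $k$ such that $k'(X)$ has finite $2$-cohomological dimension and $q$ comes from a class $q'$ unramified on $X_{k'}$.

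If $k$ is algebraically closed, take $k'=k$. In the other case $q$ comes from a diagonal form $q'$ over $k'(X)$, for some finitely generated $k'$. Enlarge $k'$ so that the finitely many prime divisors $Y$ occurring in the entries of $q'$ remain integral over $k$. The residue of $q'$ at such a $Y$ vanishes in $W(k(Y))$, so it vanishes after a further finitely generated extension of $k'$ inside $k$. The field $k'(X)$ is finitely generated and not formally real, so it has finite $2$-cohomological dimension.

Suppose $q'\in I^N$. Then $e_N(q')$ is unramified, so by (B4) it is the generic value of an invariant over $k'$. Subtracting the generic value of a lift $\sum q_iw_i$ leaves an unramified class in $I^{N+1}$. As $I^N(k'(X))=0$ for large $N$, the class $q'$ is a combination of the generic values of the $w_i$. Now apply (B1).
\end{proof}

\subsection{Changing the group}

\begin{lemma}\label{lem:ops}
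The group $G$ has a lifted basis in each of the following cases.
\begin{enumerate}[\upshape(1)]
\item $G$ is a product of groups with lifted bases.
\item $G$ has a subgroup $S$ of odd index with a lifted basis.
\item $k_0$ has characteristic $p>0$, and $G/Q$ has a lifted basis for a normal $p$-subgroup $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (B5).

In (2) we have $\Tr_S^G\circ\Res=1$ in cohomology. Thus $\Inv_k(G,H)$ is a summand of $H(k)\otimes_{H(k_0)}\Inv_{k_0}(S,H)$, cut out by an idempotent defined over $k_0$. So it is obtained by base change from $\Inv_{k_0}(G,H)$. The latter is a finitely generated graded projective module over the connected graded ring $H(k_0)$, hence has a homogeneous basis. If $w$ lifts $\Res h$, then $\Tr_S^Gw$ lifts $h$.

In (3), let $K$ be an extension of $k_0$, with absolute Galois group $\Gamma_K$. Every homomorphism $\Gamma_K\to G/Q$ lifts to $G$, since $\operatorname{cd}_pK\le1$. By the Schur--Zassenhaus theorem, two lifts are conjugate on a Sylow pro-$2$ subgroup, hence over an extension of odd degree. Such an extension is injective on $H$ and on $W$. So $G$ and $G/Q$ have the same invariants.
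\end{proof}

\subsection{Residues}

\begin{lemma}\label{lem:res}
Let $a\in\Inv_k(G,H)$, and let $T$ be a $G$-torsor over a field with a discrete valuation trivial on $k$. Let $J\subseteq Z$ be its inertia and decomposition groups.
\begin{enumerate}[\upshape(1)]
\item If $|J|$ is odd, or if $a$ vanishes on $Z$, then $a(T)$ is unramified.
\item If $|J|=2$ and $Z\subseteq J\times C\subseteq G$, then the residue of $a(T)$ is the value of $\partial_Ja$ on the residual $C$-torsor.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to the completion, where $T$ reduces to $Z$. If $|J|$ is odd, $T$ becomes unramified over the fixed field of a Sylow $2$-subgroup of $Z$. That field has odd ramification index and odd residue degree, so the residue vanishes by (B2). In (2), write $a=a_0+\chi\cdot\partial_Ja$ on $J\times C$. The $C$-torsor is unramified and $\chi(T)$ has residue $1$, so (B2) applies again.
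\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $D$ be a finite reflection subgroup of the orthogonal group of a plane $\Pi$ over $k_0$, with $-1\in D$. Let $P=\langle s,-1\rangle$ and $P'=\langle s',-1\rangle$, where $s,s'\in D$ are reflections. Then $\partial_Pa=\partial_{P'}a$ for all $a\in\Inv_k(D\times C,H)$.
\end{lemma}

\begin{proof}
By fixing a $C$-torsor we may assume $C=1$. We may also assume that $s$ and $s'$ are not conjugate. The order of $D$ is invertible, because $SO(\Pi)$ is a torus. So $\Pi/D=\Aff^2$, with the quadratic form $u$ as one coordinate. The branch locus consists of the images of the mirrors of $s$ and $s'$, and each is an affine line with coordinate $u$. Along the first, the inertia group is $\langle s\rangle$ and the decomposition group is $P$. By Lemma \ref{lem:res}, the generic value of $a$ has residue $a_1+(cu)\cdot\partial_Pa$ there, for some $a_1\in H(k)$ and $c\in k^\times$. The iterated residue at the origin is $\partial_Pa$. The second curve gives $\partial_{P'}a$, and the sum is zero by (B3).
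\end{proof}

Now let $D\subseteq GL(V)$ be a reflection group of order invertible in $k_0$, so that $k_0[V]^D=k_0[u_1,\dots,u_d]$. If $u_1=\gamma^2$, where $\gamma$ transforms by a quadratic character $\theta\ne1$, let $(D\wr S_r)'$ be the kernel of the character of $D\wr S_r$ that is $\theta$ on each copy of $D$ and trivial on $S_r$. Call an element of order $2$ \emph{special} if it is conjugate in $D\wr S_r$ to the transposition $(12)$ or to a reflection in the first copy of $D$.

\begin{lemma}\label{lem:wreath}
The group $G=D\wr S_r$ or $(D\wr S_r)'$ is detected by the trivial subgroup and the centralizers of its special elements.
\end{lemma}

\begin{proof}
Let $G$ act on $V^r$, with generic point $(x_1,\dots,x_r)$. Put $f(t)=\prod_h(t-u_1(x_h))$. For $i\ge2$, let $g_i(t)$ be the polynomial of degree less than $r$ with $g_i(u_1(x_h))=u_i(x_h)$ for all $h$. The coefficients of $f$ and of the $g_i$ generate $k(V^r)^G$, provided that for the second group we replace $f(0)$ by $\prod\gamma(x_h)$. They are the coordinates of an affine space $\Aff^{dr}$.

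Extend the valuation of a prime divisor of $\Aff^{dr}$ to $k(V^r)$. All the $u_i(x_h)$ are integral, so the extension has a centre $\bar x$ on $V^r$. The inertia group lies in the group $G_{\bar x}$ fixing $\bar x$ pointwise, and the decomposition group normalizes $G_{\bar x}$.

If the $u_1(\bar x_h)$ are distinct, then $\bar x$ determines the $\bar g_i$, so $\bar x$ has codimension one. Then $G_{\bar x}$ is a cyclic group of reflections in one copy of $D$, possibly trivial. Otherwise the divisor is a component of $\operatorname{disc}f=0$, on which the $g_i$ are generic. After renumbering, $\bar x_1\in D\bar x_2$ and $(\bar x_2,\dots,\bar x_r)$ is generic. Then $G_{\bar x}$ is generated by a conjugate of $(12)$.

In all cases, either the inertia group has odd order or the decomposition group centralizes a special element. By Lemma \ref{lem:res}, an invariant that vanishes on the centralizers has generic value unramified on $\Aff^{dr}$. It is therefore constant.
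\end{proof}

\section{The Witt invariants of reflection groups via cohomological invariants}\label{sec:main}

We construct lifted bases for three families of groups in Sections \ref{sec:orth}--\ref{sec:char}. Theorem \ref{thm:main} then follows from the classification and Lemma \ref{lem:ops}.

\subsection{Coxeter groups and finite orthogonal groups}\label{sec:orth}

Let $G$ be a finite subgroup of an orthogonal group $O(V)$ over $k_0$. A \emph{frame} is a set of pairwise commuting reflections in $G$, and the subgroup it generates is a \emph{cube}. For an involution $\sigma$, let $V_\sigma$ be its $(-1)$-eigenspace and $d(\sigma)=\dim V_\sigma$. The centralizer $C(\sigma)$ acts orthogonally on $V_\sigma$, and we put
\[
w_\sigma=\Tr_{C(\sigma)}^G\lambda_{-1}(V_\sigma)\in\Inv_{k_0}(G,I^{d(\sigma)}).
\]
Let $\Sigma$ be a set of representatives of the conjugacy classes of involutions.

\begin{proposition}\label{prop:orth}
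The family $(w_\sigma)_{\sigma\in\Sigma}$ is a lifted basis if $G$ is
\begin{enumerate}[\upshape(i)]
\item a reflection group and $k_0$ is formally real; or
\item $S_n$, $\Weyl(B_n)$ or $\Weyl(D_n)$ acting on $k_0^n$, or a dihedral $2$-group acting on a plane; or
\item $O(V_0)$ or $O'(V_0)$ acting on $V_0\otimes_{\FF_q}k_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The groups in (i) and (ii) are Coxeter groups. In a finite Coxeter group the pointwise stabilizer of a subspace is generated by reflections, the centralizer of a reflection $s$ is the product of $\langle s\rangle$ and such a stabilizer, and every involution is the product of a frame \cite[1.6, 1.8, 2.5]{Se20}. The last property also holds in (iii). For $O'(V_0)$ this is because $\theta(\sigma)=0$ means that $V_\sigma$ has an orthonormal basis over $\FF_q$.

\smallskip
\emph{Step 1: cubes detect $G$.} In (i), use Lemma \ref{lem:wreath} with $r=1$ and induction on $|G|$.

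Next let $D$ be trivial, of order $2$, or a dihedral $2$-group of order at least $8$. If $D\ne1$, let $\theta$ be a character that is nontrivial on exactly one class of reflections. The product $\gamma$ of the equations of their mirrors satisfies the hypothesis made before Lemma \ref{lem:wreath}. Write $X_r$ for $D\wr S_r$, or for $(D\wr S_r)'$. The centralizers of special elements have the form $\langle(12)\rangle\times D\times X_{r-2}$ or $C_D(s)\times X_{r-1}$, and $C_D(s)$ is a cube. By induction, elementary abelian $2$-subgroups detect $X_r$. If $|D|\le2$ or $r=1$, the subgroups so obtained are cubes. This settles (ii).

In (iii), write $V_0=\Pi^r\perp V'$ with $\Pi=\langle1,1\rangle$, $\dim V'\le2$ and $V'\not\cong\Pi$. Let $D$ and $E$ be Sylow $2$-subgroups of $O(\Pi)$ and $O(V')$. Then $E$ is elementary abelian, $D$ is dihedral of order at least $8$, and $E\times(D\wr S_r)$ has odd index in $O(V_0)$ \cite{CF}. The spinor norm is trivial on $S_r$ and separates the two classes of reflections in $D$. So the intersection of this subgroup with $G$ is isomorphic to the product of an elementary abelian group and a group $X_r$. Hence elementary abelian $2$-subgroups detect $G$. Each is diagonal in an orthogonal basis of $V_0$, which finishes the case of $O(V_0)$.

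For $O'(V_0)$, let $r_1,\dots,r_b$ be the reflections in the basis vectors of nonsquare norm. The diagonal subgroup of $G$ has a basis consisting of the other coordinate reflections and the elements $g_i=r_ir_b$, $i<b$. Let $a$ vanish on all cubes. We must show that $\partial_Pa=0$ whenever $P$ is generated by part of this basis.

Suppose that $g_1$ and $g_2$ are among the generators. The plane $\Pi'$ spanned by the roots of $r_1$ and $r_2$ has an orthonormal basis, with reflections $s_1,s_2$. The map $g\mapsto gr_b^{\theta(g)}$ embeds $O(\Pi')$ in $G$, and the image commutes with the other generators. By Lemma \ref{lem:dihedral} we may replace $g_1,g_2$ by $s_1,s_2$ without changing $\partial_Pa$. Repeat until at most one $g_i$ remains. That element is $-1$ on a plane with an orthonormal basis, orthogonal to the other roots. So $P$ now lies in a cube, and $\partial_Pa=0$.

\smallskip
\emph{Step 2: the top coefficient on a cube depends only on the conjugacy class of the product $\sigma$ of its frame.} It is unchanged by conjugation. By Lemma \ref{lem:dihedral} it is also unchanged by a \emph{plane move}, which replaces two members of a frame by two commuting reflections with the same product.

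For Coxeter groups we argue by induction on $d(\sigma)$. Passing to the subgroup that fixes $V_\sigma^\perp$ pointwise, we may assume $\sigma=-1$. Each reflection $s$ lies in a frame with product $-1$. By induction applied to $-s$, all such frames containing $s$ are related by conjugations and plane moves. Every reflection is conjugate to a simple one, so it remains to compare two simple reflections $s,t$. If $st$ has odd order, they are conjugate. Otherwise $\langle s,t\rangle$ contains the element $z$ that is $-1$ on their plane. If $F$ is a frame with product $-z$, then $\{s,sz\}\cup F$ and $\{t,tz\}\cup F$ differ by a plane move.

In $O(V_0)$, plane moves leave at most one root of nonsquare norm, and then two frames with product $\sigma$ are conjugate. In $O'(V_0)$, two frames with product $\sigma$ come from orthonormal bases, so they are conjugate under some $g\in O(V_\sigma)$. We may assume $d(\sigma)\ge2$. If $\theta(g)\ne0$, first apply a reflection of nontrivial spinor norm in the plane of two of the roots. This is a plane move, after which the frames are conjugate in $G$.

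\smallskip
\emph{Step 3.} For $\tau\in\Sigma$, let $\phi_\tau=\partial_P$, where $P$ is generated by a frame with product $\tau$. Every coefficient of the restriction of an invariant to a cube is the top coefficient on a smaller cube. So Steps 1 and 2 show that $(\phi_\tau):\Inv_k(G,H)\to H(k)^\Sigma$ is injective.

Put $h_\sigma=e_{d(\sigma)}(w_\sigma)$. If $d(\tau)>d(\sigma)$, then $\phi_\tau(h_\sigma)=0$ for reasons of degree. Let $d(\tau)=d(\sigma)=d$. By the double coset formula and Lemma \ref{lem:vanish}, the restriction of $h_\sigma$ to $P$ is $\sum\sw_d(V_{\sigma'})$, over the conjugates $\sigma'$ of $\sigma$ that commute with $P$. Such a $V_{\sigma'}$ is a sum of root lines of the frame and a space fixed by $P$. Its term has top coefficient $1$ if it contains all $d$ root lines, that is, if $\sigma'=\tau$, and $0$ otherwise. The matrix $(\phi_\tau(h_\sigma))$ is therefore unitriangular, and the $h_\sigma$ form a basis.
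\end{proof}

Over a formally real field we give $V$ the $G$-average of a sum of squares. This form is positive definite at every ordering.

\begin{proposition}\label{prop:real}
If $G$ is a reflection group over a formally real field $k_0$, then $(w_\sigma)_{\sigma\in\Sigma}$ is a basis of $\Inv_k(G,W)$ for every $k$.
\end{proposition}

\begin{proof}
The Witt invariants of a cube are free on the Pfister forms in subsets of its coordinate characters \cite[\S27]{GMS}. Choose a frame with product $\tau$ for each $\tau\in\Sigma$, and let $\Phi_\tau(w)\in W(k)$ be the coefficient of the largest Pfister form in the restriction of $w$ to that cube. Suppose that all $\Phi_\tau(w)$ vanish and $w\in\Inv_k(G,I^N)$. By \eqref{eq:fil} for the cubes, all $\phi_\tau(e_Nw)$ vanish, so $w\in\Inv_k(G,I^{N+1})$. Thus $(\Phi_\tau)$ is injective, and it suffices to show that the matrix $(\Phi_\tau(w_\sigma))$ is invertible over $W(k_0)$.

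Over a real closure of $k_0$, torsors correspond to classes of involutions. The twist of a positive definite representation by $\tau$ has signature equal to the trace of $\tau$. Hence the signature of $w_\sigma(\tau)$ is
\begin{equation}\label{eq:sign}
\sum_{\sigma'\sim\sigma,\ \sigma'\tau=\tau\sigma'}\det(1-\tau\mid V_{\sigma'})=2^{d(\sigma)}\,\#\{\sigma'\sim\sigma:V_{\sigma'}\subseteq V_\tau\}.
\end{equation}
The signature of $\Phi_\tau(w)$ is $2^{-d(\tau)}\sum_F(-1)^{d(\tau)-|F|}\operatorname{sign}w(\prod F)$, where $F$ runs over the subsets of the frame. For $w=w_\sigma$ and $d(\tau)\le d(\sigma)$, this is $1$ if $\tau=\sigma$ and $0$ otherwise. So the determinant of the matrix has signature $1$ at every ordering. By Pfister's local-global principle \cite[Chapter VIII]{Lam} it is $1$ plus a nilpotent element, hence a unit.
\end{proof}

\subsection{The groups $G(m,l,n)$}\label{sec:imprim}

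In this subsection $m\ge4$ is a power of $2$, $n\ge2$, $G=G(m,l,n)$, and $k_0$ contains a primitive $m$th root of unity $\zeta$. Then $-1$ is a square, so cohomology classes of degree one have square zero. Let $\iota$ be the automorphism of $G$ given by conjugation by $\diag(1,\dots,1,\zeta)$. If $l<m$, let $y$ be the quadratic character $\nu^{m/2l}$.

For $0\le j\le n/2$, let $P_j$ be generated by the transpositions $s_i=(2i-1,2i)$, $i\le j$, with dual characters $d_i$. Put
\[
C_j=\{\diag(a_1,a_1,\dots,a_j,a_j,g)\in G: g\in\mu_m\wr S_{n-2j}\},
\]
and write $\partial_j:\Inv_k(G,H)\to\Inv_k(C_j,H)$ for $\partial_{P_j}$. The group $C_j$ has the quadratic characters $x_i=a_i^{m/2}$; let $\pi_b$ be their $b$th elementary symmetric function. The permutations of the $j$ pairs form a subgroup $S_j$ of $G$, so $\partial_ja$ is always $S_j$-invariant. We filter $\Inv_k(G,H)$ by
\[
\Fil_j=\{a:\partial_i(\iota^{e})^*a=0\text{ for all }i>j\text{ and all }e\}.
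\]
Thus $\Fil_{-1}=0$ and $\Fil_{\lfloor n/2\rfloor}=\Inv_k(G,H)$. We shall find a basis of each quotient.

Let $\alpha$ be the permutation representation given by $G\to S_n$. Let $\beta$ be the signed permutation representation obtained by raising matrix entries to the power $m/2$. For $0\le b\le j$ put
\[
\gamma_{j,b}=\sw_{j-b}(\alpha)\,\sw_{2b}(\alpha\perp\beta).
\]
This class has a lift and is fixed by $\iota$. On $P_i\times C_i$, the $h$th pair of coordinates contributes $\langle2,2d_h\rangle$ to $\alpha$ and $\langle2x_h,2x_hd_h\rangle$ to $\beta$. It therefore contributes the factor $1+d_h+(2)d_h$ to the total class of $\alpha$, and $1+x_hd_h$ to that of $\alpha\perp\beta$. So a term of $\sw_{j-b}(\alpha)$ contains at most $j-b$ of the $d_h$, and a term of $\sw_{2b}(\alpha\perp\beta)$ at most $b$. Collecting the extreme terms gives
\begin{equation}\label{eq:gamma}
\gamma_{j,b}\in\Fil_j,\qquad\partial_j\gamma_{j,b}=\pi_b.
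\end{equation}

\begin{lemma}\label{lem:low}
Let $2j<n$. A basis of $\Fil_j/\Fil_{j-1}$ is given by the $\gamma_{j,b}$, together with the $y\gamma_{j,b}$ if $l<m$.
\end{lemma}

\begin{proof}
Here $\iota$ fixes $P_j$ and preserves $C_j$, so $\partial_j$ is injective on $\Fil_j/\Fil_{j-1}$. Let $r=n-2j$, and let $C_j$ act on $\Aff^j\times\Aff^r$, with coordinates $t_i,z_h$, through $(a_1,\dots,a_j,g)$. The field of invariants is generated by the $t_i^m$, the first $r-1$ elementary symmetric functions of the $z_h^m$, and
\[
Y=\Big(\prod t_i^2\prod z_h\Big)^{m/l}.
\]
Let $\Omega=\Gm^j\times\Gm^r$ if $l<m$, and $\Omega=\Gm^j\times\Aff^r$ if $l=m$. In these coordinates $\Omega/C_j$ is $\Gm^j\times\Aff^{r-1}\times\Gm$, respectively $\Gm^j\times\Aff^r$.

The only divisors of $\Omega$ with nontrivial inertia are the mirrors $z_h=\zeta^ez_{h'}$. For each of them, the inertia and decomposition groups are conjugate in $C_j$ to the images of $\langle s_{j+1}\rangle$ and $\langle s_{j+1}\rangle\times C_{j+1}$ under a power of $\iota$. If $a\in\Fil_j$, Lemma \ref{lem:res} shows that the generic value of $\partial_ja$ is unramified on $\Omega/C_j$.

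Now $(t_i^m)$ is the generic value of $x_i$, and if $l<m$ then $(Y)$ is that of $y$. By (B3), $\partial_ja$ is uniquely a combination of square-free monomials in these characters. It is symmetric in the $x_i$, so \eqref{eq:gamma} completes the proof.
\end{proof}

From now on $n=2j$. The automorphism $\iota^2$ differs from an inner one by conjugation by $\diag(1,\dots,1,\zeta,\zeta)$, which centralizes $P_j\times C_j$. So $\partial_j(\iota^2)^*=\partial_j$, and we get an injection
\[
\Delta=(\partial_j,\partial_j\iota^*):\Fil_j/\Fil_{j-1}\to M\oplus M,\qquad M=\Inv_k(C_j,H)^{S_j}.
\]
If $l\le2$, then $C_j=\mu_m^j$ and $M$ has the basis $\Xi=\{\pi_0,\dots,\pi_j\}$.

If $l\ge4$, then $C_j\cong\mu_m^{j-1}\times\mu_{2m/l}$. Its quadratic characters are generated by the $x_i$ and $y=(\prod a_i)^{m/l}$, with the single relation $\pi_1=0$. This $y$ agrees with the earlier one when $l<m$. In the exterior algebra $\Lambda$ on $x_1,\dots,x_j$, multiplication by $\pi_1$ identifies $\Lambda/\pi_1\Lambda$ with the annihilator of $\pi_1$. Since $\pi_1\pi_b=(b+1)\pi_{b+1}$, the symmetric part of that annihilator is spanned by the $\pi_b$ with $b$ odd or $b=j$. Hence $M$ has the basis $\Xi\cup y\Xi$, where now $\Xi$ consists of the $\pi_b$ with $b<j$ even, together with $\eta=x_1\cdots x_{j-1}$ if $j$ is even.

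\begin{lemma}\label{lem:top}
Let $n=2j$ and $l\ge2$, and let $\xi\in\Xi$.
\begin{enumerate}[\upshape(1)]
\item There is a homogeneous invariant $u_\xi$ over $k_0$, having a lift, with $\Delta u_\xi=(\xi,0)$.
\item If $l=m$, there is such an invariant $v_\xi$ with $\Delta v_\xi=(y\xi,\,y\xi+(\zeta)\xi)$.
\item If $l=m$, the two components of any $\Delta a$ have the same coefficients on $y\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The representation $\beta$ maps $G$ onto $\Weyl(D_n)$. In it, let $L$ be the span of the vectors $\mathbf e_{2i-1}-\mathbf e_{2i}$. The stabilizer of $L$ is $N=G\cap(G(m,2,2)\wr S_j)$. The $i$th copy of $G(m,2,2)$ has two quadratic characters that we need. One is its action $\delta_i$ on $\mathbf e_{2i-1}-\mathbf e_{2i}$. The other is $\nu^{m/4}$, which extends $x_i$ and which we denote by the same letter. On $P_j\times C_j$ we have $\delta_i=d_i+x_i$. The families $(\delta_i)$, $(x_i)$ and $(\delta_i+x_i)$ define signed permutation representations $R_\delta$, $R_x$ and $R_{\delta+x}$ of $N$, of dimension $j$.

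For $\xi=\pi_b$ put $z_\xi=\sw_j(R_\delta)\sw_b(R_x)$.

For $\xi=\eta$ we have $j$ even and $l\ge4$, so $R=R_\delta\perp R_{\delta+x}$ has determinant $\nu^{m/4}=1$. Let $\lambda^j_+$ be the $+1$-eigenspace of the Hodge star on $\lambda^j$. Diagonalize a twist of $R$ as $\langle c_1,\dots,c_{2j}\rangle$. Then $\lambda^j_+$ has the orthogonal basis $\mathbf e_J+*\mathbf e_J$, where $|J|=j$ and $2j\notin J$, with norms $2\prod_{i\in J}c_i$. As $\prod c_i$ and $-1$ are squares,
\[
\textstyle\sum_{i<j}\lambda^i+\langle2\rangle\lambda^j_+=\pf{c_1,\dots,c_{2j-1}}.
\]
(Compare \cite[\S20]{GMS}.) Let $z_\eta$ be the image of this Witt invariant under $e_{2j-1}$. Its restriction to $P_j\times C_j$ is $d_1\cdots d_j\,\eta$.

In both cases $\partial_jz_\xi=\xi$. Put $u_\xi=\Tr_N^Gz_\xi$, and restrict to $P_j\times C_j$ by the double coset formula. By Lemma \ref{lem:vanish}, only the $P_j$-stable translates of $L$ contribute. A translate is given by a perfect matching of $\{1,\dots,n\}$ with signs, and a matching stable under $s_i$ contains the pair $\{2i-1,2i\}$. So the stable translates are the spaces $L_J$, with $|J|$ even, obtained by changing the $i$th generator of $L$ to $\mathbf e_{2i-1}+\mathbf e_{2i}$ for $i\in J$. For $\iota^*u_\xi$ we get the $L_J$ with $|J|$ odd instead.

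If $i\in J$, then $s_i$ acts trivially on $L_J$. The corresponding element of $N$ lies in the $i$th copy of $G(m,2,2)$ and is killed by $\delta_i$ and $x_i$. So the term of $L_J$ does not involve $d_i$. Only $J=\varnothing$ contributes to the top coefficient, and $\Delta u_\xi=(\xi,0)$.

(2) Let $\tilde u$ be the lift of $u_\xi$ given by (1), and put $w=\tilde u-\iota^*\tilde u$. The automorphism $\iota$ is the identity on the stabilizer $G'$ of the last coordinate line, so $w$ vanishes on $G'$.

Let $T$ be a $G$-torsor over $K$, and let $E$ be the \'etale algebra of $T/G'$. Since $l=m$, the group $G$ preserves the product of the $n$ coordinates. Twisting the standard representation by $T$ gives a free $E$-module of rank one with a form $f$ satisfying $f(ev)=N_{E/K}(e)f(v)$. The value $c(T)\in K^\times$ of $f$ on a generator is well defined modulo norms from $E^\times$.

Over each field factor of $E$ the torsor reduces to $G'$, so $w(T)$ becomes hyperbolic. Scharlau's norm principle \cite[Chapter VII]{Lam} says that the norm of a similarity factor over a finite extension is a similarity factor over the base. Hence $\langle N_{E/K}(e)\rangle w(T)=w(T)$ for all $e\in E^\times$, and
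\[
T\longmapsto\pf{c(T)}\,w(T)
\]
is a well-defined Witt invariant. Let $v_\xi$ be its class in degree $\deg u_\xi+1$.

If $T$ comes from $P_j\times C_j$, the twisted module has a generator of the form $(t_1,t_1,\dots,t_j,t_j)$. Then $c(T)=(\prod t_i)^2$, which represents $y(T)$. Applying $\iota$ to $T$ multiplies this value by $\zeta$. Since the class of $w$ has $\Delta=(\xi,\xi)$, the formula follows.

(3) Let $D=G(m,m,2)$ act on the last two coordinates. Then $C_j=\ker y\times\langle-1_D\rangle$, and $D$ commutes with $P_{j-1}\times\ker y$. The coefficient of $y$ in $\partial_ja$ is the top coefficient of $a$ for $P_{j-1}\times\langle s_j,-1_D\rangle$. For $\partial_j\iota^*a$ it is the top coefficient for $P_{j-1}\times\langle\iota(s_j),-1_D\rangle$. These agree by Lemma \ref{lem:dihedral}.
\end{proof}

\begin{proposition}\label{prop:imprim}
The group $G$ has a lifted basis. It lifts the classes of Lemma \ref{lem:low} and, if $n=2j$, the following classes, where $\xi$ runs over $\Xi$:
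\[
\begin{array}{ll}
\gamma_{j,0},\dots,\gamma_{j,j}&\text{if }l=1,\\
u_\xi,\ \iota^*u_\xi&\text{if }l=2,\\
u_\xi,\ \iota^*u_\xi,\ yu_\xi,\ y\,\iota^*u_\xi&\text{if }4\le l<m,\\
u_\xi,\ \iota^*u_\xi,\ v_\xi&\text{if }l=m.
\end{array}
\]
\end{proposition}

\begin{proof}
If $l=1$, then $\iota$ is inner, so $\Delta$ lands in the diagonal and \eqref{eq:gamma} applies. If $2\le l<m$, the listed classes map to a basis of $M\oplus M$. If $l=m$, they map to a basis of the submodule described in Lemma \ref{lem:top}(3).
\end{proof}

For example, the basis for $G(4,4,4)$ has degrees $0,1,2,2,2,3,3,3,4$.

\subsection{Groups whose invariants come from characters}\label{sec:char}

\begin{proposition}\label{prop:char}
The following groups have a lifted basis consisting of Pfister forms in quadratic characters:
\begin{enumerate}[\upshape(1)]
\item the reflection groups over $k_0$ in Theorem \ref{thm:class}{\upshape(b)}, other than $G_9,G_{11},G_{13},G_{15}$;
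\item the group $G_4\wr S_2$, if $G_4$ is a group as in {\upshape(1)};
\item the reflection groups over $k_0$ in Theorem \ref{thm:class}{\upshape(c)};
\item the reflection groups over $k_0$ in Theorem \ref{thm:class}{\upshape(d)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\in\Inv_k(G,H)$.

(1) Here $V/G=\Aff^2$, and at most one orbit of mirrors has pointwise stabilizers of even order \cite[Chapter 6]{LT}. If there is none, as for $G_4$, then $a$ is constant by Lemma \ref{lem:res} and (B3). Otherwise the generic value ramifies at most along the image $Y$ of that orbit. The normalization $\Aff^1\to Y$ is bijective with trivial residue extensions, because $Y\setminus0$ is a $\Gm$-orbit. By (B3), the residue along $Y$ is unramified on $\Aff^1$, hence equal to a constant $c$. The quadratic character $\chi$ of the cyclic group $\det G$ is nontrivial on the inertia group along $Y$, since the other inertia groups have odd order. So $a-c\chi$ is unramified on $\Aff^2$, and $\{1,\chi\}$ is a basis.

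(2) The group $G_4$ has no reflection of order $2$. By Lemma \ref{lem:wreath}, (B5) and part (1), restriction to $S_2$ is injective. It is surjective because $S_2$ is a retract.

(3) Let $N$ be the subgroup generated by the transvections; its index is prime to $p$. The ring $k_0[V]^N$ is polynomial, with generators $u,v$ of degrees $q+1$ and $q^2-q$ for $SL_2(q)$, and $10$ and $12$ for $SL_2(5)$ \cite{KM}. The degrees differ, so we may take $u$ and $v$ to be eigenvectors for $G/N$. Each reflection fixes a curve in $V/N$ pointwise, so it fixes $u$ or $v$. Thus $G/N=\mu_b\times\mu_c$, and $V/G=\Aff^2$ with coordinates $u^b,v^c$. The inertia groups in $N$ are $p$-groups. By Lemma \ref{lem:res}, the generic value of $a$ can ramify only along $u^b=0$ if $b$ is even, and along $v^c=0$ if $c$ is even. By (B3), $G$ has the same cohomological invariants as $\mu_b\times\mu_c$.

(4) Let $\mathbf G=GL_n$ or $Sp_n$, and let $\varphi$ be the Frobenius endomorphism with fixed group $GL_n(q)$, $GU_n(q)$ or $Sp_n(q)$. Since $H^1(K,\mathbf G)=1$, every $G$-torsor over $K$ is a fibre of $\mathbf G\to\mathbf G/G$. By Lang's theorem, $g\mapsto g\varphi(g)^{-1}$ identifies $\mathbf G/G$ with $Sp_n$ in the symplectic case. In the other cases let $\det G=\mu_e$. Then $g\mapsto(g\varphi(g)^{-1},\det(g)^e)$ identifies $\mathbf G/G$ with
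\[
\{(h,t)\in GL_n\times\Gm:\det h=t^{(1\mp q)/e}\}.
\]
By (B2) and (B3), $a$ is constant on the rational fibres of a torsor over $\Aff^1_K$. The groups $Sp_n(K)$ and $SL_n(K)$ are generated by root subgroups. So $a$ is constant in the symplectic case, and otherwise its value at $(h,t)$ depends only on $t$. We may then take $h=\diag(*,1,\dots,1)$, where the fibre reduces to the subgroup $\diag(\mu_e,1,\dots,1)$. Restriction to this retract $\mu_e$ is therefore bijective.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:main}
Let $G$ be a reflection group over a field $k_0$ of characteristic not $2$. There are finitely many invariants $w_i\in\Inv_{k_0}(G,I^{d_i})$ such that, for every extension $k$ of $k_0$,
\begin{enumerate}[\upshape(1)]
\item the $w_i$ form a $W(k)$-basis of $\Inv_k(G,W)$;
\item the $e_{d_i}(w_i)$ form an $H(k)$-basis of $\Inv_k(G,H)$;
\item for all $d$ we have $\Inv_k(G,I^d)=\bigoplus_iI^{d-d_i}(k)\,w_i$, and $e_d$ maps this group onto $\Inv_k(G,H^d)$.
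\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from (1), (2) and \eqref{eq:fil}. If $k_0$ is formally real, apply Propositions \ref{prop:orth} and \ref{prop:real}. Otherwise we may replace $k_0$ by a finitely generated subfield that is not formally real and over which $G$ is defined. By Proposition \ref{prop:lift} it is enough to find a lifted basis. By Lemma \ref{lem:ops} we may assume that $G$ is irreducible, and we may pass to subgroups of odd index.

Let $G=G(m,l,n)$, and let $m',l'$ be the $2$-parts of $m,l$. The subgroup $G(m',l',n)$ has odd index and is a retract of $G$. It is cyclic if $n=1$. It is covered by Proposition \ref{prop:orth}(ii) if $m'\le2$, or if $n=2$ and $l'=m'$. Otherwise $k_0$ contains a primitive $m'$th root of unity $\zeta$: the group has an element of trace $\zeta+n-3$ if $n\ge3$, and elements of traces $\zeta\pm\zeta^{-1}$ if $n=2$. So Proposition \ref{prop:imprim} applies.

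After Propositions \ref{prop:orth} and \ref{prop:char}, the groups left in Theorem \ref{thm:class} are those in the following table. Each is listed with a subgroup of odd index, and Weyl groups are denoted by their types.
\begin{equation}\label{eq:table}
\begin{array}{ll@{\qquad}ll}
G_9,\ G_{11}&G(8,2,2)&G_{30}&D_4\\
G_{13},\ G_{15}&G(8,4,2)&G_{31}&G(4,2,4)\\
G_{23}&A_1^3&G_{32}&G_4\wr S_2\\
G_{24},\ G_{27},\ 3\cdot\mathrm{Alt}_7\times2&A_1\times B_2&G_{33}&A_1\times D_4\\
G_{25}&G_4&G_{34}&D_6\\
G_{26}&A_1\times G_4&G_{35}&D_5\\
G_{28}&B_4&G_{36}&A_1\times D_6\\
G_{29},\ 4\cdot L_3(4){:}2_2&G(4,4,4)&G_{37}&D_8
\end{array}
\end{equation}
The reflection subgroups of the complex groups are listed in \cite{LT,Tay}. For $G_{32}\cong\mu_3\times Sp_4(3)$ we use $Sp_2(3)\wr S_2$ and $G_4\cong Sp_2(3)$. None of these subgroups has a nontrivial normal subgroup of odd order, so they inject into the reductions modulo $p$. The Sylow $2$-subgroup of $\mathrm{Alt}_7$ is $\Weyl(B_2)$. All the subgroups in the table have already been treated.

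It remains to justify the entry for $4\cdot L_3(4){:}2_2$. A point stabilizer $2^4{:}S_5$ of $P\Sigma L_3(4)$ has index $21$ and is generated by conjugates of the field automorphism. So it is the projective image of a reflection subgroup $G'$. The preimage $Q\subseteq G'$ of $2^4$ is not abelian, since otherwise an element of order $5$ would fix its at most four weights and centralize it. That element is irreducible on $2^4$, so the commutator form is nondegenerate, and $Q$ is irreducible in dimension $4$. The only group in Theorem \ref{thm:class} with $(n,p)=(4,3)$ and this projective image is the reduction of $G_{29}$. Hence $G'$ contains $G(4,4,4)$, which has index $105$ in $G$.
\end{proof}

\section{Witt invariants of reflection groups in terms of trace forms}\label{sec:trace}

We now decide when the invariants of Theorem \ref{thm:main} are combinations of trace forms or of orthogonal representations. We first work over $\kbar$, where $W(\kbar)=\FF_2$, and return to $k_0$ in Theorem \ref{thm:trace}. The exceptions will be the following groups.

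\begin{definition}
An irreducible reflection group is of \emph{type I} if it is
\begin{itemize}
\item $G(m,l,2)$ with $8\mid m$ and $m/l$ odd; or
\item a group in Theorem \ref{thm:class}(e) with $q\equiv\pm1\pmod8$, other than the three-dimensional group $\{\pm1\}\times PSL_2(q)$ with $q\equiv\pm7\pmod{16}$.
\end{itemize}
It is of \emph{type II} if it is
\begin{itemize}
\item $G(m,l,n)$ with $4\mid m$, $m/l$ odd and $n\ge4$ even; or
\item $G_{29}$, a reduction of $G_{29}$, or $4\cdot L_3(4){:}2_2$.
\end{itemize}
\end{definition}

\subsection{Spanning over an algebraically closed field}

Say that $G$ has property (T) if trace forms span $\Inv_{\kbar}(G,W)$, and property (R) if the orthogonal representations defined over $k_0$ span it. Clearly (T) implies (R). Both spans are closed under products, pullbacks and transfers. Call an orthogonal representation over $\kbar$ \emph{rational} if its underlying module comes from a $\ZZ[1/2][G]$-lattice.

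\begin{lemma}\label{lem:T}
Properties {\upshape(T)} and {\upshape(R)} are preserved by the three operations of Lemma \ref{lem:ops}. The invariant of a rational representation is a sum of trace forms.
\end{lemma}

\begin{proof}
For products use Proposition \ref{prop:lift}, and for normal $p$-subgroups use the proof of Lemma \ref{lem:ops}. Let $S$ have odd index, and put $t=\Tr_S^G(1)$. The Witt ring of an extension of $\kbar$ has characteristic $2$, so a form of odd rank has square $1$. Hence $w=t^2w=\Tr_S^G\Res(tw)$ for every $w$, and the transfer is surjective.

For the last statement let $S$ be a Sylow $2$-subgroup. By the Ritter--Segal theorem \cite{Rit,Seg}, every representation of $S$ over $\mathbb Q$ is a difference of permutation representations. Orthogonal representations of $S$ over $\kbar$ are determined up to isometry by their (Brauer) characters. So $\Res w$ is a sum of trace forms, and so is $w=\Tr_S^G(\Res t\cdot\Res w)$.
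\end{proof}

\begin{proposition}\label{prop:pos}
An irreducible reflection group over $k_0$ has property {\upshape(T)} unless it is of type I or II. The groups of type I have property {\upshape(R)}.
\end{proposition}

\begin{proof}
We follow the proof of Theorem \ref{thm:main}, using Lemma \ref{lem:T}. The groups of Proposition \ref{prop:orth} have (R), which gives the second statement. The groups $S_n$, $\Weyl(B_n)$ and $\Weyl(D_n)$ have (T), since their $V_\sigma$ are rational. Cyclic groups and the groups of Proposition \ref{prop:char} have (T). In Proposition \ref{prop:imprim}, all lifts except those of the $v_\xi$ are built from rational representations by products and transfers. So $G(m,l,n)$ has (T) unless $4\mid m$, $m/l$ is odd and $n$ is even. If $n=2$ and $8\nmid m$ in this remaining case, we use $G(4,4,2)=\Weyl(B_2)$. With \eqref{eq:table}, this leaves only the groups in Theorem \ref{thm:class}(e).

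Use the notation $V_0=\Pi^r\perp V'$ from the proof of Proposition \ref{prop:orth}. We have $|O(\Pi)|=2(q-\epsilon)$, where $\epsilon=\pm1$ and $q\equiv\epsilon\pmod4$. Let $q\equiv\pm3\pmod8$, so that $|D|=8$ and $2$ is not a square. Choose an orthogonal basis of $\Pi^r$ whose vectors all have the same nonsquare norm. Its signed permutations give a subgroup $E\times\Weyl(B_{2r})$ of odd index in $O(V_0)$, and the kernel of $\theta$ on $\Weyl(B_{2r})$ is $\Weyl(D_{2r})$. So $G$ has a subgroup of odd index isomorphic to a product of classical Weyl groups. Finally, if $q\equiv\pm7\pmod{16}$, then $\{\pm1\}\times PSL_2(q)$ has Sylow $2$-subgroup $\Weyl(A_1\times B_2)$.
\end{proof}

\subsection{Invariants that do not come from representations}

For an abelian $2$-group $B$, Proposition \ref{prop:lift} identifies $\Inv_{\kbar}(B,W)$ with the group algebra $\FF_2[\Hom(B,\pm1)]$. In the invariant of an orthogonal representation, the coefficient of a quadratic character is its multiplicity modulo $2$, because the other characters pair off into hyperbolic planes.

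\begin{proposition}\label{prop:neg}
Let $G$ be of type I or II. There are a $2$-subgroup $S$, an abelian subgroup $B\subseteq S$ and a quadratic character $\psi$ of $B$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item For some $w\in\Inv_{\kbar}(G,W)$, the coefficient of $\psi$ in $w|_B$ is $1$.
\item In type I, $\psi$ has even multiplicity in every rational representation of $S$. In type II, it has even multiplicity in every orthogonal representation of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Type I.} Let $S$ be dihedral of order $16$, with central involution $z\neq1$. Let $B\subseteq S$ be a Klein four-group, and choose $\psi$ with $\psi(z)=-1$. The character $\psi$ occurs once in each of the two faithful irreducible representations of $S$, and in no other. These two are Galois conjugate, which gives (2). For (1) we need an embedding of $S$ in $G$ and an orthogonal representation of $G$ in which $z$ has a $(-1)$-eigenspace of dimension $2$.

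For $G(m,l,2)$, use the retraction onto the dihedral group $G(m',m',2)$. For the orthogonal groups use $V_0$. It contains $\Pi=\langle1,1\rangle$, and $16$ divides $|O(\Pi)|$, which settles $O(V_0)$. If $\Pi^\perp$ contains a vector of nonsquare norm, with reflection $r$, then $g\mapsto gr^{\theta(g)}$ embeds $O(\Pi)$ in $O'(V_0)$ and sends $-1_\Pi$ to itself. Otherwise $V_0=\langle1,1,1\rangle$ and $G=\{\pm1\}\times PSL_2(q)$. Then $q\equiv\pm1\pmod{16}$, and $O'(\Pi)$ contains $S$.

\smallskip
\emph{The groups $G(m,l,n)$ of type II.} Using the retraction, we may assume that $l=m$ is a power of $2$. Keep the notation of Section \ref{sec:imprim}, with $n=2j$. Let $A$ be the diagonal subgroup of $G$, and put $S=A\rtimes P_j$ and $B=P_j\times C_j$.

Since $j\ge2$, the set $\Xi$ has an element $\xi$ of positive degree. Let $w$ be the lift of $v_\xi$. In $w|_B$, the coefficient of $\pf{d_1,\dots,d_j,y}$ lies in the group algebra generated by the $x_i$. It lifts $\xi$ by \eqref{eq:fil}, so it is not a scalar. Hence (1) holds for
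\[
\psi=d_1+\dots+d_j+y+\textstyle\sum_{i\in J}x_i
\]
with some proper nonempty subset $J$ of $\{1,\dots,j\}$.

A character of $A$ is a vector $\omega\in(\ZZ/m)^n$ modulo constant vectors. Its restriction to $C_j$ is the vector of the sums $\omega_{2i-1}+\omega_{2i}$, modulo multiples of $(2,\dots,2)$. The restriction of $\psi$ has entries $1+m/2$ on $J$ and $1$ elsewhere. So if $\omega$ and $\psi$ agree on $C_j$, these sums are odd and not all equal.

We claim that $-\omega$ is then not in the $P_j$-orbit of $\omega$. Suppose that $\omega+s\omega$ is constant for some $s\in P_j$. If $s$ does not involve $s_i$, then $2\omega_{2i-1}=2\omega_{2i}$; as $4\mid m$, the $i$th sum is even. So $s=s_1\cdots s_j$, and then all the sums are equal. This proves the claim.

The $\psi$-eigenspace in a representation of $S$ is the direct sum of its parts lying over the $P_j$-orbits of such $\omega$. In a self-dual representation, the parts over an orbit and over its negative have the same dimension. By the claim they pair off, which gives (2).

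\smallskip
\emph{The remaining groups of type II.} They contain $G'=G(4,4,4)$ with odd index. Take $S$ and $B$ as above for $G'$, with $\psi=d_1+d_2+y+x_1$, so that (2) holds. The group $B$ is generated by the scalars $\mu_4$ and four commuting reflections, and $\Inv_{\kbar}(B,H^4)=\FF_2$. Any four commuting reflections of $G'$ lie in pairs over two disjoint transpositions. So, together with $\mu_4$, they generate a conjugate of $B$ under $\mu_4\wr S_4$. By Lemma \ref{lem:top}(2), the degree $4$ class $v_\eta$ is nonzero on every such conjugate.

Restrict $\Tr_{G'}^Gv_\eta$ to $B$. The stabilizer in $B$ of a coset of $G'$ contains $\mu_4$. If it is a proper subgroup, it omits a reflection, and the orbit contributes zero by Lemma \ref{lem:vanish}. Each fixed coset contributes the nonzero class, and the number of fixed cosets is odd. So a lift $w$ of $\Tr_{G'}^Gv_\eta$ restricts to $\pf{d_1,d_2,y,x_1}$. This is the sum of all sixteen elements of $\Hom(B,\pm1)$, and (1) holds.
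\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:trace}
Let $G$ be a reflection group over a field $k_0$ of characteristic not $2$. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item Trace forms span $\Inv_{k_0}(G,W)$ as a $W(k_0)$-module.
\item Trace forms and their exterior powers generate it as a $W(k_0)$-algebra.
\item No factor of $G$ is of type I or II.
\end{enumerate}
Moreover, the orthogonal representations of $G$ over $k_0$ span $\Inv_{k_0}(G,W)$ if and only if no factor of $G$ is of type II.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the quotient of $\Inv_{k_0}(G,W)$ by $I(k_0)\Inv_{k_0}(G,W)$ is $\Inv_{\kbar}(G,W)$.

Clearly (1) implies (2). If (2) holds, every invariant over $\kbar$ comes from a rational representation. Suppose that a factor has type I or II. The invariant $w$ of Proposition \ref{prop:neg} pulls back to $G$. The $2$-group $S$ lifts to $G$, because $G$ maps onto the product of its factors with kernel of odd order. This is a contradiction, so (2) implies (3). The same argument shows that orthogonal representations do not span when a factor has type II.

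Assume (3). Then $G$ has (T) by Proposition \ref{prop:pos} and Lemma \ref{lem:T}. The module $\Inv_{k_0}(G,W)$ is finitely generated, so it suffices to check (1) modulo each maximal ideal of $W(k_0)$. For $I(k_0)$ this is (T). Any other maximal ideal is the kernel of a signature modulo an odd prime $\ell$ \cite[Chapter VIII]{Lam}, and then $k_0$ is formally real.

In that case, by Proposition \ref{prop:real} and \eqref{eq:sign}, the signatures at the involutions identify the quotient module with $\FF_\ell^\Sigma$. The trace form of a $G$-set maps to its vector of numbers of fixed points. For $\sigma\in\Sigma$, let $Q$ be a Sylow $\ell$-subgroup of $C(\sigma)$, and consider the $G$-set $G/(\langle\sigma\rangle\times Q)$. The number of fixed points of $\sigma$ on it is prime to $\ell$, and the elements of $\Sigma\setminus\{1,\sigma\}$ have none. These vectors form an invertible triangular matrix, which proves (1).

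Finally, suppose that no factor has type II. If $k_0$ is formally real, the $w_\sigma$ span by Proposition \ref{prop:real}. Otherwise $I(k_0)$ is the only maximal ideal, and $G$ has (R) by Proposition \ref{prop:pos} and Lemma \ref{lem:T}.
\end{proof}

\begin{corollary}\label{cor:weyl}
For every Weyl group $G$ and every field $k_0$ of characteristic not $2$, the $W(k_0)$-module $\Inv_{k_0}(G,W)$ is free of finite rank and is spanned by trace forms.
\end{corollary}

\begin{proof}
By Minkowski's lemma, $G$ acts faithfully on its root lattice modulo any odd prime, so it is a reflection group over $k_0$. It has a subgroup of odd index that is a product of classical Weyl groups: use \eqref{eq:table}, and $A_1^2$ in type $G_2$. So $G$ has (T), which gives the spanning statement as in the proof of Theorem \ref{thm:trace}.
\end{proof}

\begin{remark}
In Theorem \ref{thm:main} it is not enough for $G$ to be a reflection group over $\kbar$. Take $G=\ZZ/4$ and $k_0=\mathbb R$, and let $\chi$ be the quadratic character. Each value of $\chi$ is represented by a sum of two squares. So the nonzero invariant $\pf\chi$ is killed by $2$, and $\Inv_{\mathbb R}(G,W)$ is not free over $W(\mathbb R)=\ZZ$. We do not know a proof of Theorem \ref{thm:main} that avoids the classification, except over formally real fields.
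\end{remark}

\end{document}
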